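\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The least singular value by resampling one column]
{The least singular value is $O(n^{-1/2})$:\\ a proof by resampling one column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ centered entries of unit variance.
We give a half-page proof that $\P(s_n(A)>K/\sqrt n)\le 2/K$ for all $n$ and $K$.
This contains the upper bound of Rudelson and Vershynin, and removes its
logarithm, its additive error and its subgaussian hypothesis. The proof uses
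only symmetry and the Cauchy--Schwarz inequality, and it allows dependence
within columns. Two variants of the argument give an exponential tail with
absolute constants and a conjecture of Li, Litvak and Yu.
\end{abstract}

\maketitle

\section{Introduction}

For a real $n\times n$ matrix $A$, let $s_n(A)=\min_{\|x\|=1}\|Ax\|$.
Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm
of a matrix. Rudelson and Vershynin \cite[Theorem 1.2]{RV} proved that if the
entries of $A$ are i.i.d., centered, subgaussian and of unit variance, then
\begin{equation}\label{eq:RV}
  \P\big(s_n(A)>K/\sqrt n\big)\le \frac{C\log K}{K}+c^n \qquad (K\ge2),
\end{equation}
where $C>0$ and $c\in(0,1)$ depend only on the subgaussian moment. They also
stated a version for entries with bounded fourth moment, leaving its proof to
the reader \cite[Theorem 1.1]{RV}. It says that the probability is at most
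$\delta$ for $n\ge n_0$, with $K$ and $n_0$ depending polynomially on $\delta$
and the moment bound. We prove the following.

\begin{theorem}\label{thm:main}
Let $A$ be a real $n\times n$ matrix whose columns $X_1,\dots,X_n$ are i.i.d.\
and satisfy
\begin{equation}\label{eq:H}
  \E\ip{X_1}{\theta}^2\le1 \qquad\text{for every unit vector }\theta\in\R^n .
\end{equation}
Then for every $K>0$,
\[
  \P\big(s_n(A)>K/\sqrt n\big)\le \frac2K .
\]
\end{theorem}

If the entries are i.i.d., centered and of unit variance, then \eqref{eq:H}
holds with equality. Since $3\log2>2$, Theorem~\ref{thm:main} gives
\eqref{eq:RV} with $C=3$ and without the term $c^n$. It gives the fourth moment
version with $K=2/\delta$ and $n_0=1$.

\subsection*{Previous results and proofs}
The Gaussian case is due to Edelman \cite{E}. For general entries, the following
bounds on $\P(s_n(A)>K/\sqrt n)$ are known.

\begin{itemize}
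\item The proof of \eqref{eq:RV} in \cite{RV} uses biorthogonal systems and two
substantial results of \cite{RVrect}: a Littlewood--Offord small ball theorem,
and the theorem that a random subspace has exponentially large least common
denominator. A qualitative version of this scheme appears in \cite[\S2.7]{Tao}.

\item Tatarko \cite{T} obtained $CK^{-1/2}+Cn^{-1/2}$ for i.i.d.\ centered
entries of unit variance, and expected that $K^{-1/2}$ could be improved to
$K^{-1}$. Her proof follows \cite{RV}. It uses the small ball theorem and the
Rebrova--Tikhomirov nets for heavy-tailed matrices.

\item Nguyen and Vu \cite{NV} obtained $Ce^{-cK}$ for subgaussian entries. They
use the Hanson--Wright inequality, a net argument, and the universality theorem
of Tao and Vu \cite{TV}. Wei \cite{W} proved such bounds for the intermediate
singular values too, under an additional anti-concentration hypothesis.

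\item Fernandez and Polavarapu \cite{FP} recently obtained
$Ce^{-c\min\{K,n\}}$ for independent, centered, uniformly anti-concentrated
entries of unit variance. The constants depend on the anti-concentration
parameters. The proof uses small ball estimates, nets, a distance theorem for
random subspaces, and a lower bound on the least singular value of rectangular
matrices. Their theorem also covers intermediate singular values and
non-identically distributed columns, which we do not treat.
\end{itemize}

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{thm:main}, given in full in
Section~\ref{sec:proof}. It uses no anti-concentration estimate, concentration
inequality, net or limit theorem, and it quotes no result about random matrices.
The statement also gives the rate expected in \cite{T}, with an absolute
constant and without independence inside a column.

Sections~\ref{sec:mean} and~\ref{sec:exp} are not needed for \eqref{eq:RV}.
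They show that the same argument allows an arbitrary mean, which proves
Conjecture~1.5 of \cite{LLY}, and that it gives the tail
$\exp(1-\min\{K/9,n\})$ under \eqref{eq:H} alone.

\subsection*{The idea}
As in \cite{RV}, we test $A^{-1}$ on a unit vector $u$ orthogonal to $n-1$ of
the columns. Bounding $\|A^{-1}u\|$ from below directly is what leads to small
ball estimates. Instead, we resample the remaining column to get a second matrix
$A'$. After padding by zeros, the difference of $A^{-1}u$ and $(A')^{-1}u$ is a
linear relation among $n+1$ i.i.d.\ vectors. Two prescribed coefficients of this
relation are typically at least of order $1$. By symmetry its length must then
be at least of order $\sqrt n$, so $A^{-1}u$ and $(A')^{-1}u$ are rarely both
short.

The kernel vector of an $n\times(n+1)$ matrix was already used for this problem
in \cite{NV}, through a delocalization theorem. Inequality \eqref{eq:two} below
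is the standard decoupling step, used for example in \cite{CTV}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\tau=K/\sqrt n$ and $p=\P(s_n(A)>\tau)$. Let $X_0$ be one more independent
copy of $X_1$, and set
\[
  A'=[X_0,X_2,\dots,X_n],\qquad M=[X_0,X_1,X_2,\dots,X_n].
\]
Let $\EE$ be the event that both $s_n(A)>\tau$ and $s_n(A')>\tau$.

\medskip\noindent\textbf{Step 1: independence.}
Choose a unit vector $u$ orthogonal to $X_2,\dots,X_n$ and depending only on
these vectors.\footnote{For a measurable choice, take the last vector of the
orthonormal basis that the Gram--Schmidt process produces from
$X_2,\dots,X_n,e_1,\dots,e_n$, skipping dependent vectors.}
Put $d_i=\ip{X_i}{u}$ for $i=0,1$. Given $X_2,\dots,X_n$, the pairs $(A,d_1)$
and $(A',d_0)$ are i.i.d. Writing $q=\P(s_n(A)>\tau\mid X_2,\dots,X_n)$ and
using \eqref{eq:H}, we get
\begin{equation}\label{eq:two}
  \P(\EE)=\E q^2\ge(\E q)^2=p^2
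  \qquad\text{and}\qquad \E\, d_0^2d_1^2\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2: symmetry.}
If $M$ has rank $n$, let $v=(v_0,\dots,v_n)$ be a unit vector in its kernel,
which is unique up to sign. Otherwise let $v=0$. Permuting the columns of $M$
preserves its law and permutes the numbers $v_i^2$. So the $n(n+1)$ terms of the
sum $\sum_{i\ne j}v_i^2v_j^2\le\|v\|^4\le1$ have the same expectation, and
\begin{equation}\label{eq:sym}
  \E\, v_0^2v_1^2\le 1/n^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: the kernel vector on $\EE$.}
On $\EE$, the vectors $A^{-1}u$ and $(A')^{-1}u$ exist and have norm at most
$1/\tau$. Inserting a zero coordinate into each gives $x,y\in\R^{n+1}$ with
\[
  Mx=My=u,\qquad x_0=y_1=0,\qquad \|x\|,\|y\|\le1/\tau .
\]
Taking the inner product of $Mx=My=u$ with $u$ gives $x_1d_1=y_0d_0=1$. Thus
$w=x-y$ satisfies $Mw=0$, $\|w\|\le2/\tau$ and $|w_0d_0|=|w_1d_1|=1$. In
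particular $w\neq0$, so $v=\pm w/\|w\|$ and
\begin{equation}\label{eq:key}
  |v_0v_1d_0d_1|=\|w\|^{-2}\ge\tau^2/4\qquad\text{on }\EE .
\end{equation}

\medskip
By \eqref{eq:two}, \eqref{eq:sym}, \eqref{eq:key} and the Cauchy--Schwarz
inequality,
\[
  \frac{\tau^2}{4}\,p^2\;\le\;\E|v_0v_1d_0d_1|
  \;\le\;\big(\E\, v_0^2v_1^2\big)^{1/2}\big(\E\, d_0^2d_1^2\big)^{1/2}
  \;\le\;\frac1n .
\]
Hence $p\le 2/(\tau\sqrt n)=2/K$. \qed

\section{First variant: columns with an arbitrary mean}\label{sec:mean}

Hypothesis \eqref{eq:H} was used only to control $d_0$ and $d_1$. A bound on the
variance is enough for this.

\begin{theorem}\label{thm:mean}
Let $n\ge2$, and let $A$ be a real $n\times n$ matrix with i.i.d.\
square-integrable columns such that $\Var\ip{X_1}{\theta}\le1$ for every unit
vector $\theta$. Then $\P(s_n(A)>K/\sqrt n)\le7/K$ for every $K>0$.
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{sec:proof}. Note that \eqref{eq:sym} and
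\eqref{eq:key} hold without any moment assumption. Put
\[
  p_*=\P\big(s_n(A)>\tau,\ d_1^2\le K\big),\qquad
  \EE_*=\EE\cap\{d_0^2\le K,\ d_1^2\le K\}.
\]
As in Step 1, $\P(\EE_*)\ge p_*^2$. On $\EE_*$, inequality \eqref{eq:key} gives
$|v_0v_1|\ge\tau^2/(4K)=K/(4n)$. By \eqref{eq:sym} and Markov's inequality,
$\P(\EE_*)\le16/K^2$. Hence $p_*\le4/K$.

Let $\mu=\E X_1$, and let $\bar X$ be the average of $X_2,\dots,X_n$. Since $u$
is independent of $X_1$ and orthogonal to $\bar X$,
\[
  \E d_1^2\le1+\E\ip{\mu}{u}^2=1+\E\ip{\mu-\bar X}{u}^2
  \le1+\E\|\mu-\bar X\|^2\le1+\frac n{n-1}\le3 .
\]
Therefore $p\le p_*+\P(d_1^2>K)\le 4/K+3/K$.
\end{proof}

\begin{corollary}\label{cor:comb}
Let $n\ge2$ and $1\le d\le n$. Let $Q$ be an $n\times n$ matrix whose rows are
independent and uniform on the vectors in $\{0,1\}^n$ with exactly $d$ ones.
Then for every $K>0$,
\[
  \P\big(s_n(Q)>K\sqrt d/n\big)\le 7/K .
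\]
\end{corollary}

\begin{proof}
Put $\rho=d/n$. The coordinates of a row have variance $\rho(1-\rho)$ and
pairwise covariance $-\rho(1-\rho)/(n-1)$. So the covariance matrix of a row is
$\frac dn\cdot\frac{n-d}{n-1}$ times the orthogonal projection onto
$(1,\dots,1)^\perp$, and its norm is at most $d/n$. Apply
Theorem~\ref{thm:mean} to $\sqrt{n/d}\;Q^{\top}$.
\end{proof}

For fixed $\rho\in(0,1/2]$, Li, Litvak and Yu \cite{LLY} bounded this
probability by $C_\rho(K^{-1/2}+d^{-1/2})$. Their Conjecture~1.5 states that it
is at most $\delta$ for some $K=K(\varepsilon,\delta)$ whenever
$\min\{d,n-d\}\ge(1+\varepsilon)\log n$. Corollary~\ref{cor:comb} proves this
for every $d$, with $K=7/\delta$.

If the ones are given independent random signs, the rows are centered with
covariance $(d/n)I$, and Theorem~\ref{thm:main} gives the bound $2/K$ for every
$d$. For that model, $C_\rho(K^{-1/2}+d^{-1/2})$ was proved in \cite{SSYY}.

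\section{Second variant: an exponential tail}\label{sec:exp}

We now resample $\ell$ columns instead of one. The three steps stay the same,
with $\ell\times\ell$ determinants in place of $d_i$ and $v_i$.

\begin{theorem}\label{thm:exp}
Under the hypotheses of Theorem~\ref{thm:main}, for all $K>0$ and all integers
$1\le\ell\le n$,
\[
  \P\big(s_n(A)>K/\sqrt n\big)\le \ell!\,\big(2\sqrt e/K\big)^{\ell}.
\]
Consequently, $\P(s_n(A)>K/\sqrt n)\le\exp(1-\min\{K/9,n\})$.
\end{theorem}

\begin{proof}
Define $\tau$ and $p$ as before. Let $M$ have $n+\ell$ independent columns
distributed as $X_1$. Partition the column indices into sets $S,T,R$ of sizes
$\ell,\ell,n-\ell$. For a matrix $B$, write $B^J$ for its submatrix of columns
indexed by $J$, and $B_J$ for its submatrix of rows indexed by $J$. Let $\EE$ be
the event that $s_n(M^{S\cup R})>\tau$ and $s_n(M^{T\cup R})>\tau$.

\smallskip\noindent\emph{Step 1.}
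Choose an $n\times\ell$ matrix $U$, depending only on $M^R$, with
$U^{\top}U=I$ and $U^{\top}M^R=0$. Put $D=U^{\top}M^S$ and $D'=U^{\top}M^T$.
Given $M^R$, the $2\ell$ columns of $D$ and $D'$ are i.i.d. By \eqref{eq:H},
their second moment matrix $\Sigma$ has all its eigenvalues in $[0,1]$.
Expanding the determinant over permutations gives the classical identity
\[
  \E\big[(\det D)^2\mid M^R\big]
  =\sum_{\sigma,\pi}\sgn(\sigma)\sgn(\pi)\prod_{j=1}^{\ell}\Sigma_{\sigma(j),\pi(j)}
  =\ell!\,\det\Sigma ,
\]
and $\det\Sigma\le1$. Conditional independence now yields
\[
  \P(\EE)\ge p^2\qquad\text{and}\qquad \E(\det D\,\det D')^2\le(\ell!)^2 .
\]

\smallskip\noindent\emph{Step 2.}
If $M$ has rank $n$, let $V$ be an $(n+\ell)\times\ell$ matrix whose columns
form an orthonormal basis of $\ker M$. Otherwise let $V=0$. For $|J|=\ell$, the
number $v_J=|\det V_J|$ does not depend on the choice of basis. The
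Cauchy--Binet formula gives $\sum_Jv_J^2=\det(V^{\top}V)\le1$. By symmetry,
$\E\, v_J^2v_L^2$ is the same for all ordered pairs $(J,L)$ of disjoint
$\ell$-sets. There are $(n+\ell)!/\big((\ell!)^2(n-\ell)!\big)$ such pairs, so
\[
  \E\, v_S^2v_T^2\le(\ell!)^2\,\frac{(n-\ell)!}{(n+\ell)!}
  \le(\ell!)^2\Big(\frac en\Big)^{2\ell}.
\]
The last inequality follows from $k!\binom mk\ge(k/e)^k(m/k)^k=(m/e)^k$, with
$m=n+\ell$ and $k=2\ell$.

\smallskip\noindent\emph{Step 3.}
On $\EE$, insert zero rows into $(M^{S\cup R})^{-1}U$ and $(M^{T\cup R})^{-1}U$
to get $(n+\ell)\times\ell$ matrices $Y,Y'$ with
\[
  MY=MY'=U,\qquad Y_T=Y'_S=0,\qquad \|Y\|,\|Y'\|\le1/\tau .
\]
Multiplying by $U^{\top}$ gives $DY_S=D'Y'_T=I$. Since $M(Y-Y')=0$, we have
$Y-Y'=VG$ for an $\ell\times\ell$ matrix $G$ with $\|G\|=\|Y-Y'\|\le2/\tau$.
Then $DV_SG=I$ and $D'V_TG=-I$, so
\[
  v_Sv_T\,|\det D\,\det D'|=(\det G)^{-2}\ge(\tau/2)^{2\ell}\qquad\text{on }\EE .
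\]

\smallskip
The Cauchy--Schwarz inequality gives
$(\tau/2)^{2\ell}p^2\le(\ell!)^2(e/n)^{\ell}$, which is the first claim.
The second claim is trivial for $K<9$. For $K\ge9$, take
$\ell=\min\{\lfloor K/9\rfloor,n\}$. Since $\ell!\le\ell^\ell$ and
$2\sqrt e/9<1/e$, we get $p\le e^{-\ell}\le\exp(1-\min\{K/9,n\})$.
\end{proof}

\subsection*{Remarks}
(1) Under \eqref{eq:H} alone, the linear dependence of the exponent on $K$
cannot be improved uniformly in $n$. Let the columns be uniform on
$\{\pm\sqrt n\,e_1,\dots,\pm\sqrt n\,e_n\}$. Then $s_n(A)=\sqrt n$ with
probability $n!/n^n\ge e^{-n}$, so the tail at $K=n/2$ is at least $e^{-2K}$.

(2) The assumption that the columns have the same law cannot simply be dropped.
The columns of the identity matrix are independent and each satisfies
\eqref{eq:H}, but $s_n(I)=1$.

\begin{thebibliography}{99}

\bibitem{CTV} K. Costello, T. Tao, V. Vu,
\emph{Random symmetric matrices are almost surely nonsingular},
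Duke Math. J. 135 (2006), 395--413.

\bibitem{E} A. Edelman,
\emph{Eigenvalues and condition numbers of random matrices},
SIAM J. Matrix Anal. Appl. 9 (1988), 543--560.

\bibitem{FP} M. Fernandez V, A. R. Polavarapu,
\emph{Intermediate singular values of random matrices under second-moment and
anti-concentration assumptions}, arXiv:2608.30722 (2026).

\bibitem{LLY} D. Li, A. E. Litvak, T. Yu,
\emph{An upper bound on the smallest singular value of dense random
combinatorial matrices}, arXiv:2604.12233 (2026).

\bibitem{NV} H. H. Nguyen, V. H. Vu,
\emph{Normal vector of a random hyperplane}, arXiv:1604.04897 (2016).

\bibitem{RV} M. Rudelson, R. Vershynin,
\emph{The least singular value of a random square matrix is $O(n^{-1/2})$},
C. R. Math. Acad. Sci. Paris 346 (2008), 893--896.

\bibitem{RVrect} M. Rudelson, R. Vershynin,
\emph{Smallest singular value of a random rectangular matrix},
Comm. Pure Appl. Math. 62 (2009), 1707--1739.

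\bibitem{SSYY} Y. Shi, Z. Song, K. Yu, T. Yu,
\emph{An upper bound on the smallest singular value of dense signed random
combinatorial matrices}, arXiv:2610.33427 (2026).

\bibitem{Tao} T. Tao,
\emph{Topics in Random Matrix Theory},
Graduate Studies in Mathematics 132, American Mathematical Society, 2012.

\bibitem{TV} T. Tao, V. Vu,
\emph{Random matrices: the distribution of the smallest singular values},
Geom. Funct. Anal. 20 (2010), 260--297.

\bibitem{T} K. Tatarko,
\emph{An upper bound on the smallest singular value of a square random matrix},
arXiv:1805.05018 (2018).

\bibitem{W} F. Wei,
\emph{Upper bound for intermediate singular values of random matrices},
arXiv:1606.03931 (2016).

\end{thebibliography}

\end{document}
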